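\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem*{Mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ov}{\overline}
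\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[Infinite-dimensional Frobenius manifolds]
{Infinite-dimensional Frobenius Manifolds over an Arbitrary Frobenius Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The infinite-dimensional Frobenius manifolds attached by Wu and Zuo to the Toda lattice hierarchy degenerate to orbit spaces of extended affine Weyl groups of type $A$. We prove that every finite-dimensional Frobenius manifold, semisimple or not, is locally a degeneration of the same kind. The infinite-dimensional potential is a power series in the jump of a superpotential across a Jordan curve. We determine which linear and quadratic terms can occur, show that they fix all the others, and prove convergence. In the Toda case the series stops at its quadratic term, and we recover the theorem of Wu and Zuo under weaker hypotheses.
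\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Dubrovin's Frobenius manifolds \cite{Du} describe the solutions of the WDVV associativity equations, and each of them carries an integrable hierarchy in one space dimension. Hierarchies in two space dimensions call for manifolds of infinite dimension. Carlet, Dubrovin and Mertens \cite{CDM} found the first one, for the dispersionless Toda lattice. It was studied further in \cite{CM,CH}.

Wu and Zuo \cite{WZ} constructed a family $\cM_{N,M}$ of such manifolds. A point is a pair $(a,\hat a)$ of functions, meromorphic outside and inside the unit circle, with poles of orders $N$ and $M$ at $\infty$ and $0$. Their main theorem gives the flat coordinates, the potential and the Euler vector field, and asserts semisimplicity. When the jump $\zeta=a-\hat a$ tends to zero, the structure degenerates to that of Dubrovin and Zhang \cite{DZ} for an extended affine Weyl group of type $A$.

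Analogous manifolds are known for the Coxeter groups of types $B$ and $D$ \cite{WX}. The most general result in this direction is that of Ma, Wu and Zuo \cite{MWZ1,MWZ2}, which covers rational superpotentials with any number of poles. Other approaches appear in \cite{Ra,Sz}. The constructions with pairs of functions all depend on explicit calculations on the Riemann sphere, and even the case of curves of higher genus is proposed as future work in \cite{Ma}. So one may ask which Frobenius manifolds are degenerations of infinite-dimensional ones, and whether these extensions have a normal form, as suggested in \cite{WZ}. We shall see that every Frobenius manifold occurs, and that the formula of Wu and Zuo is the beginning of a uniquely determined series.

We recall the definition in flat coordinates. A \emph{Frobenius manifold} of charge $d$ has a constant nondegenerate metric $\la\,,\ra$ and a commutative associative multiplication of tangent vectors with a constant unity $e$. The tensor $\la X\cdot Y,Z\ra$ is locally the third differential of a potential. An affine vector field, the Euler field, rescales the metric with weight $2-d$ and this tensor with weight $3-d$. Everything is holomorphic. We use the same definition for manifolds modelled on $\C^n\oplus C^\infty(S^1)$, where nondegeneracy means that only the zero vector is orthogonal to all vectors. Such a manifold is called \emph{semisimple} if, on an open dense set, its tangent algebra is the direct sum of $C^\infty(S^1)$ and finitely many copies of $\C$.

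Let $\cN$ be a connected Frobenius manifold of dimension $n$ and charge $d$, with metric $\eta$, potential $F$, structure constants $c_{\al\be}^\ga$ and Euler field $E$. Let $U\subset\cN$ be a ball in flat coordinates $\tau^\al$. Greek subscripts on functions denote derivatives; they are raised with $\eta$ and summed when repeated. Let $A\subset\C$ be a domain with coordinate $z$, and let $dp$ be a holomorphic $1$-form on $A$ without zeros. We write $f'=df/dp$. For a function of two points the prime acts on the first one. \emph{The symbol $\oint$ always includes the factor $1/2\pi i$.}

\begin{de}
A \emph{pair} $(S,R)$ consists of a holomorphic function $S(\tau,z)$ on $U\times A$, which may have additive periods in $z$ that are affine in $\tau$, and a holomorphic function $R(\tau,z,q)$ on $U\times A^2$, symmetric in $z,q$. We put
\[
l=S',\qquad P_\al=-l_\al/l',\qquad G(z,q)=\log(z-q)+R(z,q),
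\]
and require that $l'$ has no zeros. The pair is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\p_el=1$ and $l_\al l_\be=c_{\al\be}^\ga l_\ga+l'S_{\al\be}$;
\item[(A2)] $\p_eR=0$ and
\[
R_\al(z,q)+P_\al(z)G'(z,q)+P_\al(q)G'(q,z)=c_\al^{\be\ga}P_\be(z)P_\ga(q).
\]
\end{itemize}
It is \emph{homogeneous} if
\begin{itemize}
\item[(A3)] for $\kappa=(1-d)/2$ and some constant $b$, the vector field $\bE=E+(\kappa p+b)\p_p$ is single-valued, $\bE l=l$, and $\bE G$ is constant. Here $\bE$ acts on both points of $G$.
\end{itemize}
\end{de}

Condition (A1) is the open WDVV equation \cite{HS,Al}, and (A2) is an abstract form of Rauch's variational formula.

Fix a smooth immersion $\zeta:S^1\to\C$. Consider the points $(\tau,z(\cdot))$, where $\tau\in U$ and $s\mapsto z(s)$ is a smooth embedding of $S^1$ onto a positively oriented Jordan curve $\Gamma\subset A$. We take $\tau$ and the function $p(s)=p(z(s))$ as coordinates. A tangent vector is then $X=(X^\al,\xi_X)$ with $\xi_X=Xp\in C^\infty(S^1)$, and we set
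\begin{equation}\label{metric}
\la X,Y\ra=\eta_{\al\be}X^\al Y^\be-\oint\xi_X\xi_Y\,d\zeta .
\end{equation}
Let $\sg$ be the measure $\zeta\,dp/2\pi i$ on $\Gamma$, and $\|\sg\|$ its total variation. We look for a potential of the form
\begin{equation}\label{pot}
\cF=F+\int S\,d\sg+\frac12\iint G\,d\sg\,d\sg+\sum_{k\ge3}\frac1{k!}\int f_k\,d\sg^{\otimes k},
\end{equation}
where $f_k$ is holomorphic on $U\times A^k$ and symmetric in the $k$ points. To fix branches, cut the circle at a point, take $\log(z(s)-z(\tilde s))$ continuous for $s>\tilde s$, and extend it symmetrically. Other choices alter $\cF$ by a polynomial of degree at most two in the coordinates.

\begin{Mthm}
Let $\cN$ be any Frobenius manifold as above.
\begin{itemize}
\item[(i)] Every point of $\cN$ has a neighborhood $U$ that carries a homogeneous admissible pair.
\item[(ii)] A pair $(S,R)$ is admissible if and only if there are kernels $f_k$ such that, for every $\zeta$, the formal series \eqref{pot} and the metric \eqref{metric} define an associative multiplication with unity $e$. These kernels are unique.
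\item[(iii)] Let the pair be homogeneous and admissible, let $\tau_0\in U$, and let $K\subset A$ be compact with nonempty interior. There are a neighborhood $U_0$ of $\tau_0$ and $\delta>0$ such that, for every immersion $\zeta$, the series \eqref{pot} converges on
\[
\cM_\zeta=\{(\tau,z(\cdot))\mid \tau\in U_0,\ \Gamma\subset\operatorname{int}K,\ \|\sg\|<\delta\}.
\]
It makes $\cM_\zeta$ a Frobenius manifold of charge $d$, with flat coordinates $(\tau,p(\cdot))$, unity $e$ and Euler vector field
\begin{equation}\label{euler}
\cE=\Big(E,\ \kappa p+b-\zeta\frac{dp}{d\zeta}\Big).
\end{equation}
\item[(iv)] There is an open holomorphic map $u:\cM_\zeta\to\cN$ such that, on an open dense set, the tangent algebra is isomorphic to $T_u\cN\oplus\C^m\oplus C^\infty(S^1)$, with $m\ge0$ locally constant. In particular $\cM_\zeta$ is semisimple if and only if $\cN$ is generically semisimple.
\end{itemize}
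\end{Mthm}

The set $\cM_\zeta$ is never empty, because it contains all sufficiently short curves in $\operatorname{int}K$. It contains any given curve there once $\zeta$ is small, and $\cF\to F$ as $\zeta\to0$. The theorem applies, for example, to the Frobenius manifolds of all Coxeter groups and extended affine Weyl groups, and to any convergent quantum cohomology in even degrees. No spectral curve is assumed to exist. For general $\cN$ the convergence statement is local; in the Toda case it is global.

\begin{thm}\label{toda}
Let $\cN$ be the Dubrovin--Zhang manifold of Laurent polynomials $l=\sum_{k=-M}^Nv_kz^k$, $v_N=1$, $v_{-M}\ne0$, with the flat coordinates $h^j,\hat h^k$ of \eqref{hh} below. Put $p=\log z$ and
\begin{equation}\label{Stoda}
S=\sum_{k\ne0}\frac{v_k}{k}z^k+v_0\log z+\frac1{2N}\sum_{j=1}^{N-1}h^jh^{N-j},\qquad R=0,\qquad f_k=0 .
\end{equation}
For every smooth immersion $\zeta$, formulas \eqref{metric}--\eqref{euler} with $\kappa=0$, $b=1/N$ define a semisimple Frobenius structure on the set of all $(l,z(\cdot))$ with $\Gamma\subset\C^*$. At the points coming from $\cM_{N,M}$ it induces the metric, multiplication, unity and Euler field of \cite{WZ}.
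\end{thm}

Thus, of the conditions imposed on the unit circle in \cite{WZ}, only $d\zeta\ne0$ is needed. One can drop analyticity, injectivity of $\zeta$, the winding number condition, and the inequalities $a\hat a'-a'\hat a\ne0$ and $l'\ne0$.

Section 2 contains the proof of the Main Theorem, and Section 3 that of Theorem \ref{toda}. Some remarks are collected in Section 4.

\section{Construction of Frobenius manifolds}

\subsection{Flat metric and the $3$-tensor}

The metric \eqref{metric} is constant, and it is nondegenerate since $d\zeta\neq0$. Write
\[
\cF=\cR(\tau,\sg)+\frac12\iint\log(z-q)\,d\sg(z)\,d\sg(q).
\]
The series $\cR$ makes sense for any compactly supported measure $\sg$; in this subsection it may be convergent or formal. Let $\cR^{(k)}$ be its $k$-th differential in $(\tau,\sg)$, and let $\delta_z$ be the unit mass at $z$. The \emph{superpotential} is
\begin{equation}\label{lambda}
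\lm(z)=\p_p\cR^{(1)}(\delta_z)+\frac{C[\sg]}{dp},\qquad C[\sg]=dz\int\frac{d\sg(q)}{z-q}.
\end{equation}
It is holomorphic off $\Gamma$ and smooth up to $\Gamma$ from each side. By the Plemelj formula, its boundary values $a$ from outside and $\hat a$ from inside satisfy $a-\hat a=\zeta$. A bar over a function denotes the mean of its two boundary values.

For holomorphic $f$ we have $X\oint f\zeta\,dp=-\oint f\xi_X\,d\zeta$. So a tangent vector $X$ acts on $(\tau,\sg)$ as the variation
\[
(X^\al,\mu_X),\qquad \mu_X=-\xi_X\,d\zeta/2\pi i,
\]
which we also call $X$. By $X\lm$ we mean the derivative at fixed $z$. The derivative of the function $s\mapsto a(z(s))$ is denoted by $a_X$. Since $\zeta(s)$ is fixed,
\begin{equation}\label{aX}
a_X=(X\lm)_{\rm out}+a'\xi_X=(X\lm)_{\rm in}+\hat a'\xi_X .
\end{equation}

\begin{lem}
For constant vector fields $X,Y,Z$,
\begin{equation}\label{three}
XYZ\,\cF=\cR^{(3)}(X,Y,Z)-\oint\Big(\cyc\xi_X\xi_Y\ov{Z\lm}+\ov{\lm'}\,\xi_X\xi_Y\xi_Z\Big)d\zeta,
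\end{equation}
where the sum is over cyclic permutations of $X,Y,Z$.
\end{lem}

\begin{proof}
The measure $\zeta\,dp$ on $S^1$ is linear in $p(\cdot)$. Hence, up to quadratic terms, we may replace $\log(z(s)-z(\tilde s))$ by
\[
L(s,\tilde s)=\log\frac{z(s)-z(\tilde s)}{e^{is}-e^{i\tilde s}},
\]
which is smooth and single-valued on the torus. Put
\[
V(s)=\cR^{(1)}(\delta_{z(s)})+\int L(s,\cdot)\,d\sg .
\]
We have $X(\zeta\,dp)=\zeta\,d\xi_X$ and $XL=\big((z'\xi_X)(s)-(z'\xi_X)(\tilde s)\big)/(z(s)-z(\tilde s))$. Integration by parts gives
\[
X\cF\equiv X^\al\cR_\al+\int V\,d\mu_X,\qquad
YV\equiv\cR^{(2)}(Y,\delta_{z(s)})+\int L\,d\mu_Y+\ov\lm\,\xi_Y .
\]
The omitted terms come from the derivative of $\log(e^{is}-e^{i\tilde s})$ and from the period of $S$. They are affine in the coordinates in the first formula, and independent of them in the second. Therefore, up to a constant,
\[
XY\cF=\cR^{(2)}(X,Y)+\iint L\,d\mu_X\,d\mu_Y-\oint\ov\lm\,\xi_X\xi_Y\,d\zeta .
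\]
Now apply $Z$. The measures $\mu_X,\mu_Y$ are fixed on $S^1$, while their supports in $A$ move with $z(s)$. So the first two terms give
\[
\cR^{(3)}(X,Y,Z)+\int\xi_Z\ov{Y\lm}\,d\mu_X+\int\xi_Z\ov{X\lm}\,d\mu_Y .
\]
In the last term, the derivative of $\ov\lm(z(s))$ is $\ov{Z\lm}+\ov{\lm'}\xi_Z$.
\end{proof}

Let $\cG(z,q)=\log(z-q)+\cR^{(2)}(\delta_z,\delta_q)$, so that $Z\lm=Z^\al\lm_\al+\int\cG'(\cdot,q)\,d\mu_Z(q)$. Then \eqref{three} equals $\la X\cdot Y,Z\ra$, where
\begin{equation}\label{prod}
\begin{aligned}
(X\cdot Y)^\al&=\cR^{(3)}(X,Y,\p^\al)-\oint\xi_X\xi_Y\lm^\al\,d\zeta,\\
\xi_{X\cdot Y}(z)&=\cR^{(3)}(X,Y,\delta_z)+\xi_X\ov{Y\lm}+\xi_Y\ov{X\lm}+\ov{\lm'}\xi_X\xi_Y\\
&\quad-\mathrm{p.v.}\oint\cG'(q,z)\,(\xi_X\xi_Y\,d\zeta)(q).
\end{aligned}
\end{equation}
For convergent $\cR$ this is a continuous commutative multiplication on $\C^n\oplus C^\infty(S^1)$, and it depends holomorphically on the point.

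\subsection{Frobenius algebra structure}

We give a criterion for associativity. Let $\cR$ be convergent, and let $D\Subset A$ be a smoothly bounded domain containing $\Gamma$. Suppose that $\lm$ is holomorphic off $\Gamma$ up to and including $\p D$, and that $\lm'\ne0$ on $\p D$. Consider the following conditions.
\begin{itemize}
\item[(B1)] $e\lm=1$ and $\cR^{(3)}(e,X,Y)=\eta_{\al\be}X^\al Y^\be$.
\item[(B2)] There are a commutative associative unital algebra $\cA$ of dimension $n-\oint_{\p D}d\log\lm'$, a linear form $\tr$ on it, and a continuous linear map $\pi_0$ to $\cA$ with $\pi_0e=1$, such that
\[
\cR^{(3)}(X,Y,Z)=\tr(\pi_0X\,\pi_0Y\,\pi_0Z)+\oint_{\p D}\frac{X\lm\,Y\lm\,Z\lm}{\lm'}\,dp .
\]
\end{itemize}
The zero algebra is allowed. When $a'\hat a'\ne0$ on $\Gamma$, let $J$ be the direct sum of the local algebras $\mathcal O_z/(\lm')$ over the finitely many zeros of $\lm'$ in $D\setminus\Gamma$.

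\begin{prop}\label{crit}
Assume {\rm(B1)} and {\rm(B2)}. If $a'\hat a'\ne0$ on $\Gamma$, then
\[
\pi(X)=(\pi_0X,\ X\lm\bmod\lm',\ a_X)
\]
is an isomorphism of the algebra \eqref{prod} onto $\cA\oplus J\oplus C^\infty(S^1)$, and $\pi(e)=1$.
\end{prop}

The last component corresponds to the canonical coordinates of \cite{CDM}. The critical points of $a$ and $\hat a$ were identified as a discrete spectrum in \cite{CH}.

\begin{proof}
Substitute (B2) into \eqref{three} and move $\p D$ onto the two sides of $\Gamma$. This produces residues at the zeros of $\lm'$ and an integral over $\Gamma$. By \eqref{aX} and $\zeta'=a'-\hat a'$, the integrand is $dp$ times
\begin{multline*}
\frac{\prod(a_X-a'\xi_X)}{a'}-\frac{\prod(a_X-\hat a'\xi_X)}{\hat a'}\\
-\zeta'\Big(\cyc\xi_X\xi_Ya_Z-(a'+\hat a')\xi_X\xi_Y\xi_Z\Big)
=-\frac{\zeta'}{a'\hat a'}\,a_Xa_Ya_Z ,
\end{multline*}
where the products run over $X,Y,Z$. Hence
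\begin{equation}\label{Tr}
\la X\cdot Y,Z\ra=\Tr(\pi X\,\pi Y\,\pi Z),
\end{equation}
with $\Tr(x,j,f)=\tr x+\sum\res (j\,dp/\lm')-\oint f\,d\zeta/(a'\hat a')$. By (B1) and \eqref{three}, $e$ is a unity and $\pi e=1$. So $\la X,Y\ra=\Tr(\pi X\,\pi Y)$, and $\pi$ is injective.

Let $\Pi_+$ and $\Pi_-$ be the projections onto the nonnegative and negative Fourier modes in $s$. They differ from the Cauchy projections of $\Gamma$ by operators with smooth kernels, and they commute with smooth functions up to such operators. By \eqref{aX}, for $X=(0,\xi)$,
\begin{equation}\label{sio}
a_X=a'\,\Pi_+\xi+\hat a'\,\Pi_-\xi+(\text{an operator with smooth kernel})\,\xi .
\end{equation}
Noether's theorem \cite{Mu} states that such an operator, with nonvanishing coefficients, is Fredholm of index $\wind\hat a'-\wind a'$. The argument principle gives
\[
\dim J=\oint_{\p D}d\log\lm'-\wind a'+\wind\hat a' .
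\]
So $\pi$ is Fredholm of index $n-\dim\cA-\dim J+\wind\hat a'-\wind a'=0$, and is therefore bijective. The form $\Tr(xy)$ is then nondegenerate, and \eqref{Tr} yields $\pi(X\cdot Y)=\pi X\,\pi Y$.
\end{proof}

\begin{lem}\label{generic}
Suppose that {\rm(B1)} and {\rm(B2)} hold on an open set. On an open dense subset of it, $a'\hat a'\ne0$ on $\Gamma$ and all zeros of $\lm'$ in $D\setminus\Gamma$ are simple. The multiplication is associative on the whole open set.
\end{lem}

\begin{proof}
Take $X=(0,e^{-iks})$. By \eqref{sio}, $a_X-\hat a'e^{-iks}\to0$ in $C^1$ as $k\to+\infty$. At a zero of $a'$ we have $\hat a'=-\zeta'\ne0$. So for large $k$, $\p_sa_X\ne0$ at every zero of $a'$. Move the point by $\ep X$ with $\ep\in\C$ small. By the implicit function theorem, the solutions $(\ep,s)$ of $\p_sa=0$ lie on finitely many smooth arcs $\ep=\ep(s)$. Hence $a'$ has no zero on $\Gamma$ for almost every small $\ep$. The function $\hat a'$ is treated in the same way with $e^{iks}$. Thus the open condition $a'\hat a'\neq0$ is dense, and associativity follows from Proposition \ref{crit} by continuity.

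Where $a'\hat a'\ne0$, the number of distinct zeros of $\lm'$ is lower semicontinuous and locally bounded. So on an open dense set it is locally constant, and so are the multiplicities. At a multiple zero we would then have $(X\lm)'=0$ for all $X$. This contradicts the surjectivity of $\pi$.
\end{proof}

\subsection{The potential}

This subsection proves the main existence statement.

\begin{prop}\label{exist}
Let $(S,R)$ be admissible, $\tau_0\in U$, and $K\subset A$ compact. There are kernels $f_k$, holomorphic for $\tau$ in a fixed neighborhood of $\tau_0$ and points in a fixed neighborhood of $K$, such that $\cR$ converges for all sufficiently small measures on $K$. Conditions {\rm(B1)} and {\rm(B2)} hold with $\cA=T_u\cN$ and $\pi_0X=Xu$, where $u(\tau,\sg)$ is holomorphic and $u(\tau,0)=\tau$.
\end{prop}

The idea is to exchange the roles of $p$ and $\lm$. Deformations of $p$ as a function of $\lm$ are governed by the genus zero descendant potential of $\cN$. We first match the two descriptions, and then compare their third derivatives.

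Choose a smoothly bounded domain $A_0\supset K$ and successive small thickenings
\[
A_0\Subset A_1\Subset D\Subset A_2\Subset A_3\Subset A .
\]
A holomorphic $1$-form near $\p D$ splits uniquely into an \emph{interior part}, holomorphic in $D$, and an \emph{exterior part} $g\,dz$, with $g$ holomorphic outside $D$ and $g(\infty)=0$. Let $\cH$ be the Banach space of bounded holomorphic functions outside the closure of $A_0$ that vanish at $\infty$. The formula $C[\sg]=g\,dz$ maps measures on $K$ boundedly into $\cH$. Put $\bP=P^\al\p_\al$, and write $\nu(f)=\int f\,d\nu$.

\begin{lem}\label{match}
For $(\tau,g)$ near $(\tau_0,0)$ in $\C^n\times\cH$ there are a point $u\in U$, a measure $\nu$ on $\p A_1$ and a function $r\in H^\infty(A_2)$, holomorphic in $(\tau,g)$ and equal to $(\tau,0,0)$ at $g=0$, with the following properties. Evaluate $l,R,\bP$ at $u$, and put
\[
\lm=l+r+g\frac{dz}{dp},\qquad
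\omega=(\tau-u)^\al l_\al\,dp+C[\nu]+d\int R(\cdot,q)\,d\nu(q).
\]
Then
\begin{equation}\label{string}
\tau-u+\nu(\bP)=0,
\end{equation}
and near $\p D$ there is a holomorphic map $\psi$, close to the identity, such that
\begin{equation}\label{psi}
\lm\circ\psi=l,\qquad (p-p\circ\psi)\,dl=\omega .
\end{equation}
Moreover $\p_eu=e$, $\p_e\nu=0$ and $\p_er=0$.
\end{lem}

We shall check below that this $\lm$ is the function \eqref{lambda}.

\begin{proof}
For small data the two equations \eqref{psi} define two maps $\psi_1$ and $\psi_2$. The first exists near any prescribed compact subset of the open collar between $\p A_0$ and $\p A_2$. The second exists near any prescribed compact subset of $A$ outside the closure of $A_1$. Impose \eqref{string} together with
\begin{equation}\label{fixed}
\nu=\frac{(p-p\circ\psi_1)\,dl}{2\pi i}\Big|_{\p A_1},\qquad
(l+r)\,dp=\big[(l\circ\psi_2^{-1})\,dp\big]_{\rm int},
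\end{equation}
where the interior part is computed by a Cauchy integral over $\p A_3$. These are holomorphic equations in fixed Banach spaces.

Take $x=\tau-u$, $\nu$ and $r$ as unknowns. The linearization at the origin is
\[
(x,\nu,r)\mapsto\Big(x+\nu(\bP),\ \ \nu-\frac{r\,dp}{2\pi i},\ \ r-x^\al l_\al-\int R'(\cdot,q)\,d\nu(q)\Big).
\]
The measure $r\,dp$ on $\p A_1$ annihilates functions holomorphic in $A$. So the second component determines the integrals in the other two, and one then finds $x$, $r$ and $\nu$ in turn. The linearization is thus invertible, and the implicit function theorem applies. The equations for $(x,\nu,r)$ are unchanged by translating $\tau$ along $e$, which gives the last assertion.

It remains to prove $\psi_1=\psi_2$ near $\p D$. By the first equation in \eqref{fixed}, the form $(p\circ\psi_1-p\circ\psi_2)\,dl$ has no exterior part. By the second, $(l\circ\psi_2^{-1}-\lm)\,dp$ has no interior part. Replace $g$ by $\ep g$, and suppose that $p\circ\psi_1-p\circ\psi_2=\ep^kf+O(\ep^{k+1})$ with $f\ne0$. Necessarily $k\ge1$. Both forms then have the leading term $\ep^kf\,dl$. Hence $f=0$, a contradiction.
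\end{proof}

We next pass to a coordinate in which $l$ does not depend on $u$. Define $z_u(w)$ near $w$ by $l(u,z_u(w))=l(\tau_0,w)$. At $z=z_u(w)$, $q=z_u(\tilde w)$ put
\[
P=p,\qquad T=S-lp,\qquad \rho=G-\log(w-\tilde w).
\]
At fixed $w$ we have $\p_\al P=P_\al$ and $T_\al=S_\al$, while $d_wT=-P\,dl$. The second equations in (A1) and (A2) become
\begin{equation}\label{wform}
T_{\al\be}=c_{\al\be}^\ga P_\ga,\qquad \rho_\al=c_\al^{\be\ga}P_\be(w)P_\ga(\tilde w).
\end{equation}
Applying $\p_l=d/dl$ to the first gives $\p_\al\bP=-\p_\al\cdot\p_l\bP$. Let $T^\circ$ be $T$ minus its Taylor polynomial of degree one at $u=\tau_0$. It is single-valued in $w$.

For a small functional $\nu\in H^\infty(A_2)^*$ in the variable $w$, and $x=\tau-u$, consider
\[
Q(u;\tau,\nu)=F+x^\al F_\al+\tfrac12x^\al x^\be F_{\al\be}+\nu(T^\circ+x^\al T^\circ_\al)+\tfrac12(\nu\otimes\nu)(\rho),
\]
with all coefficients evaluated at $u$. Let $\cQ(\tau,\nu)$ be its value at the solution $u$ of \eqref{string}. This is Dubrovin's quadratic formula for the genus zero tau function \cite[Lecture 6]{Du}, with $\nu$ in place of the higher times.

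\begin{lem}\label{Q}
The first two differentials of $\cQ$ are those of $Q$ at frozen $u$. The third is
\[
\cQ^{(3)}(X,Y,Z)=\eta(Xu\cdot Yu\cdot Zu,\Psi^2),\qquad \Psi=e+\nu(\p_l\bP).
\]
\end{lem}

\begin{proof}
Let $B=x+\nu(\bP)$. By \eqref{wform}, $\p Q/\p u^\al=\frac12\eta(\p_\al,B\cdot B)$. This vanishes to second order at $B=0$, which proves the first assertion. It also gives $\cQ^{(3)}(X,Y,Z)=\eta(Zu,B_X\cdot B_Y)$, where $B_X$ is the derivative of $B$ at frozen $u$. Differentiating $B=0$ gives $B_X=Xu\cdot\Psi$.
\end{proof}

Transport the measure of Lemma \ref{match} to the coordinate $w$. It becomes a functional carried by a fixed compact subset of $D$, holomorphic in $(\tau,g)$. Until the end of this subsection, $W,X,Y,Z$ are constant vector fields on $\C^n\times\cH$, and $\widehat X=(X\tau,X\nu)$. Define
\begin{equation}\label{c}
c(X,Y,Z)=\cQ^{(3)}(\widehat X,\widehat Y,\widehat Z)+\oint_{\p D}\frac{X\lm\,Y\lm\,Z\lm}{\lm'}\,dp .
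\end{equation}

\begin{lem}\label{sym}
The tensor $Wc(X,Y,Z)$ is symmetric in its four arguments. For $z\in A_0$,
\begin{equation}\label{cz}
\p_p\,c(X,Y,\delta_z)=XY\lm(z).
\end{equation}
\end{lem}

\begin{proof}
Near $\p D$ we identify the $w$-plane with the $z$-plane by $\psi\circ z_u$. All integrals are over $\p D$. For a functional $\nu_1$ carried by a compact subset of $D$, put
\[
\theta[\nu_1]=C[\nu_1]+d\,\nu_1(\rho(w,\cdot)),
\]
where $C$ is now formed in the coordinate $w$. If $f$ is holomorphic for $w\in A_2$, then $\oint f\,\theta[\nu_1]=\nu_1(f)$. The periods of $\theta[\nu_1]$ on the inner components of $\p D$ vanish, and the outer one is $\nu_1(1)$.

Suppose $\nu_1(1)=\nu_2(1)=0$, and let $d\Phi_1=\theta[\nu_1]$ near $\p D$. Two interior terms, or two exterior terms, pair to zero. Since $\rho$ is symmetric,
\begin{equation}\label{iso}
\oint\Phi_1\,\theta[\nu_2]=(\nu_1\otimes\nu_2)(\rho)-(\nu_2\otimes\nu_1)(\rho)=0 .
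\end{equation}

By Lemma \ref{Q}, the second equation in \eqref{psi} reads
\[
-(p\circ\psi)\,dl=C[\nu]+d\,\cQ^{(1)}(\delta_w)+(\text{a form affine in }\tau\text{ and independent of }g).
\]
Differentiate at fixed $w$, using $X(p\circ\psi)=-X\lm/\lm'$. With
\[
m_{XY}=X\lm\,Y\lm/\lm',\qquad k_{XY}(w)=\cQ^{(3)}(\widehat X,\widehat Y,\delta_w),
\]
one and two differentiations give
\begin{gather}
Z\lm\,dp=\theta[Z\nu]\quad\text{if }Z\tau=0,\label{d1}\\
XY\lm\,dp-dm_{XY}-dk_{XY}=\theta[XY\nu].\label{d2}
\end{gather}
The function $k_{XY}$ is holomorphic for $w\in A_2$. The function $XY\lm=XY(l+r)$ is holomorphic for $z\in A_2$. By \eqref{d2}, the inner periods of $XY\lm\,dp$ vanish. Hence $XY\lm\,dp=dH_{XY}$ with $H_{XY}$ holomorphic in $A_2$, and $H_{XY}-m_{XY}-k_{XY}$ is a primitive of $\theta[XY\nu]$.

For $Z=\delta_z-\delta_q$, equations \eqref{d1} and \eqref{iso} now give
\[
c(X,Y,Z)=\oint(k_{XY}+m_{XY})Z\lm\,dp=\oint H_{XY}Z\lm\,dp=H_{XY}(z)-H_{XY}(q).
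\]
This proves \eqref{cz}.

Next differentiate \eqref{c} along $W$. By \eqref{d2},
\[
\cQ^{(3)}(W\widehat X,\widehat Y,\widehat Z)=(WX\nu)(k_{YZ})=\oint k_{YZ}\,(dH_{WX}-dm_{WX}).
\]
So, up to the symmetric tensor $\cQ^{(4)}$,
\begin{equation}\label{Wc}
Wc(X,Y,Z)=\cyc I(YZ,WX)-\oint\frac{X\lm\,Y\lm\,Z\lm}{\lm'^2}\,d(W\lm),
\end{equation}
where, for two pairs of fields labelled $1$ and $2$,
\[
I(1,2)=\oint\big((k_1+m_1)\,dH_2-k_1\,dm_2\big).
\]
By \eqref{iso}, $\oint(H_1-m_1-k_1)\,d(H_2-m_2-k_2)=0$. Since $\oint H_1dH_2=\oint k_1dk_2=0$, this says
\[
I(1,2)-I(2,1)=\oint m_1\,dm_2 .
\]
Hence the sum in \eqref{Wc} equals $\frac12\cyc\oint m_{YZ}\,dm_{WX}$ modulo a symmetric tensor. By the Leibniz rule,
\[
\cyc m_{YZ}\,dm_{WX}=2\,\frac{X\lm\,Y\lm\,Z\lm}{\lm'^2}\,d(W\lm)+\frac{d\Lambda}{\lm'^2}-3\Lambda\frac{d\lm'}{\lm'^3},
\]
with $\Lambda=W\lm\,X\lm\,Y\lm\,Z\lm$. The first term cancels the last integral in \eqref{Wc}, and the others are symmetric.
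\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
By Lemma \ref{sym} and the Poincar\'e lemma, $c$ is the third differential of a holomorphic function on a product of balls in $\C^n\times\cH$. For $k\ge3$, let $f_k$ be the $k$-th differential of this function in $g$ at $g=0$, evaluated on $\delta_{z_1},\dots,\delta_{z_k}$. These kernels are holomorphic for $z_i\in A_0$. Since $C[\sg]=\int C[\delta_z]\,d\sg(z)$, the last sum in \eqref{pot} is the tail of a convergent Taylor series.

We compare the lower terms. At $g=0$ we have $u=\tau$ and $\Psi=e$. For $X=\delta_q$, the linearized equations \eqref{string} and \eqref{fixed} show that $X\nu$ acts on holomorphic functions as $\delta_q$, that $Xu=\bP(q)$, and that $X\lm=G'(\cdot,q)$. Evaluating \eqref{c} by residues and using (A1) and (A2), we find at $g=0$
\[
c(\p_\al,\p_\be,\p_\ga)=F_{\al\be\ga},\quad
c(\p_\al,\p_\be,\delta_q)=S_{\al\be}(q),\quad
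c(\p_\al,\delta_z,\delta_q)=R_\al(z,q).
\]
These identities determine the terms of degree at most two in $\sg$ up to a quadratic polynomial in $(\tau,\sg)$. Therefore $\cR^{(3)}=c$.

By \eqref{cz}, the functions $\p_p\cR^{(1)}(\delta_z)$ and $l(u,z)+r(z)$ have the same second differential in $(\tau,\sg)$. They also agree to first order along $\sg=0$. So they are equal, and the two definitions of $\lm$ coincide.

Now \eqref{c} is (B2) with $\tr=\eta(\cdot,\Psi^2)$. The dimension is correct because $\lm'$ is close to $l'$ on $\p D$, and $l'$ has no zeros in $D$. Finally, Lemma \ref{match} gives $e\lm=1$, $\pi_0e=e$ and $\p_ec=0$. By Lemma \ref{sym}, $c(e,X,Y)$ is then constant, and its value at $\sg=0$ is $\eta_{\al\be}X^\al Y^\be$. This is (B1).
\end{proof}

\subsection{Uniqueness of the potential}

Here \eqref{pot} is a formal series, graded by the degree in $\zeta$. We write $\xi$ for the vector $(0,\xi)$. In degree zero, \eqref{prod} is
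\begin{equation}\label{zero}
\p_\al\cdot\p_\be=(c_{\al\be}^\ga\p_\ga,\ S_{\al\be}),\qquad
\p_\al\cdot\xi=l_\al\xi,\qquad \xi_1\cdot\xi_2=l'\xi_1\xi_2 .
\end{equation}

\begin{lem}\label{nec}
If the multiplication is associative with unity $e$, then $(S,R)$ is admissible.
\end{lem}

\begin{proof}
The degree zero parts of $e\cdot\xi=\xi$ and $(\p_\al\cdot\p_\be)\cdot\xi=\p_\al\cdot(\p_\be\cdot\xi)$ give (A1). Let $\xi_1,\xi_2$ have disjoint supports. Take the degree one parts of
\[
(\p_\al\cdot\xi_1)\cdot\xi_2=\p_\al\cdot(\xi_1\cdot\xi_2),\qquad
(\xi_1\cdot\xi_1)\cdot\xi_2=\xi_1\cdot(\xi_1\cdot\xi_2)
\]
at a point $z$ with $\xi_2(z)\ne0$. By \eqref{prod}, they are integrals in $q$ against $\xi_1d\zeta$ and $\xi_1^2d\zeta$ respectively. Equating the kernels gives
\begin{gather*}
l_\al(q)G'(z,q)+S_\al^\be(q)l_\be(z)+l'(z)R_\al(z,q)=l_\al(z)G'(z,q),\\
l'(q)G'(z,q)+l^\be(q)l_\be(z)+l'(z)G'(q,z)=0 .
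\end{gather*}
These hold for $z\ne q$ on $\Gamma$, hence on $A^2$. The first, with $\p_\al=e$, gives $\p_eR=0$. Together they show that the left side of the displayed equation in (A2) equals
\[
\frac{\big(l_\al(q)l^\be(q)-l'(q)S_\al^\be(q)\big)\,l_\be(z)}{l'(z)\,l'(q)} .
\]
By (A1), this is the right side.
\end{proof}

\begin{lem}\label{uniq}
Two series \eqref{pot} that have the same $F,S,R$, and that define associative multiplications for all immersions $\zeta$, coincide.
\end{lem}

\begin{proof}
Suppose that their kernels agree in degrees below $k$, where $k\ge3$. Let $f$ be the difference of the $k$-th kernels, and $\Delta$ the difference of the degree $k$ parts of the tensors \eqref{three}. The $\C^n$-component of $\xi_1\cdot\xi_2$ has positive degree. So, by \eqref{zero}, the degree $k$ parts of $\la\xi_1\cdot\xi_2,\xi_3\cdot\xi_4\ra$ for the two series differ by
\[
\Delta(l'\xi_1\xi_2,\xi_3,\xi_4)+\Delta(\xi_1,\xi_2,l'\xi_3\xi_4).
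\]
By associativity this is symmetric in the four functions.

Let $\xi_1,\xi_3,\xi_4$ have pairwise disjoint supports. Let $\xi_2$ be $1$ on the first support and $0$ on the other two. Exchanging $\xi_2$ and $\xi_3$ gives $\Delta(l'\xi_1,\xi_3,\xi_4)=0$. For disjoint supports only the first term of \eqref{three} survives. Hence
\[
\int f(z_1,z_2,z_3,\cdot)\,d\sg^{\otimes(k-3)}=0,\qquad z_1,z_2,z_3\in\Gamma .
\]
Immersions form an open subset of $C^\infty(S^1)$, so polarization in $\zeta$ gives $f=0$ on $\Gamma^k$. As $f$ is holomorphic, it vanishes identically.
\end{proof}

\subsection{The Euler vector field}

\begin{prop}\label{eul}
For a homogeneous admissible pair, the field \eqref{euler} rescales \eqref{metric} with weight $2-d$ and \eqref{three} with weight $3-d$.
\end{prop}

\begin{proof}
Let $\phi_y$ be the local flow of $\bE$, which is affine in $(\tau,p)$. Combined with $\zeta\mapsto e^y\zeta$, it multiplies the metric by $e^{(2-d)y}$, because $1+2\kappa=2-d$. Hence
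\[
\cF^y=e^{-(3-d)y}\,\cF\big(\phi_y(\tau,z(\cdot));\,e^y\zeta\big)
\]
also defines an associative multiplication.

On slightly smaller domains $\cF^y$ has the form \eqref{pot}. Since $3-d=2(1+\kappa)$, its linear and quadratic kernels are $S^y=e^{-(1+\kappa)y}S\circ\phi_y$ and $G\circ\phi_y$. Its term of degree zero is $F$ plus a quadratic polynomial. By (A3), $G\circ\phi_y-G$ is constant and $(S^y)'=l$. Associativity of \eqref{zero} then gives $S^y_{\al\be}=S_{\al\be}$, so $S^y-S$ is an affine function of $\tau$. These differences contribute only quadratic polynomials to the potential. By Lemma \ref{uniq}, $\cF^y$ and $\cF$ have the same third differential.

Thus the field $(E,\kappa p+b,\zeta)$ on the space of triples $(\tau,p,\zeta)$ rescales both tensors with the required weights. Both tensors are also invariant under simultaneous reparametrization of $p$ and $\zeta$. So they are preserved by $(0,v\,\p_sp,v\,\p_s\zeta)$ for every real function $v(s)$ and, by complex linearity, for every complex one. For the given $\zeta$ take $v=-\zeta/\p_s\zeta$. The sum of the two fields is then $(\cE,0)$.
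\end{proof}

\subsection{Admissible pairs from periods}

The link between periods, superpotentials and the open WDVV equation is known; see \cite{Al,AL}. We need the kernel $R$ as well.

\begin{prop}\label{period}
Near any $\tau_0\in\cN$ there is a homogeneous admissible pair, with $A$ a disc and $p=z$.
\end{prop}

\begin{proof}
Let $\mu=(2-d)/2-\nabla E$; this operator is skew-symmetric. Choose $\ell_0$ outside the spectrum of $E\,\cdot$ at $\tau_0$. The Gauss--Manin system
\[
(E-\ell e)\cdot\p_\ell\bP=(\mu+\tfrac12)\bP,\qquad \p_\al\bP=-\p_\al\cdot\p_\ell\bP
\]
for a vector $\bP(\tau,\ell)$ is compatible on every Frobenius manifold, wherever $E-\ell e$ is invertible \cite[Lecture 5]{Du2}. Take a solution near $(\tau_0,\ell_0)$ with $\eta(\bP,e)\ne0$. All functions below are germs at this point.

By the second equation, $\bP$ is the gradient of a function $P$ with $\p_\ell P=-\p_eP\ne0$. By both equations, $(E+\ell\p_\ell)P-\kappa P$ has zero gradient. It is also annihilated by $\p_e+\p_\ell$, so it is a constant $b$.

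The second equation also makes the system $\p_\al\mathbf T=\p_\al\cdot\bP$, $\p_\ell\mathbf T=-\bP$ compatible. A solution is the gradient of a function $T$ with $\p_\ell T=-P$, and $T$ satisfies the first equation in \eqref{wform}. Invert $z=P(\tau,\ell)$ to get $\ell=l(\tau,z)$, and put $S=T+\ell P$. Then $S'=l$, (A1) holds, and $\bE l=l$.

The $1$-form $\eta(\bP(\ell)\cdot\bP(\tilde\ell),d\tau)$ is closed in $\tau$, again by the second equation. It is invariant under
\[
D_0=e+\p_\ell+\p_{\tilde\ell},\qquad D_1=E+\ell\p_\ell+\tilde\ell\p_{\tilde\ell};
\]
for $D_1$ its weight is $2\kappa+d-1=0$. Let $\rho$ be a primitive that is symmetric in $\ell,\tilde\ell$. Then $D_0\rho$ and $D_1\rho$ do not depend on $\tau$. After subtracting a symmetric function of $\ell,\tilde\ell$, we may assume $D_0\rho=0$.

Since $[D_0,D_1]=D_0$, we now have $D_1\rho=\sum_{j\ge0}b_j(\ell-\tilde\ell)^{2j}$. Subtracting $\sum_{j\ge1}b_j(\ell-\tilde\ell)^{2j}/2j$ from $\rho$ makes $D_1\rho$ constant. Put $G=\log(\ell-\tilde\ell)+\rho$. In the coordinates $(\tau,z,q)$, the function $R=G-\log(z-q)$ is holomorphic, $D_0=\p_e$ and $D_1=\bE$. So (A3) holds and $\p_eR=0$. The rest of (A2) is the second equation in \eqref{wform}, which holds by the choice of $\rho$.
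\end{proof}

\subsection{Proof of Main Theorem}

Part (i) is Proposition \ref{period}.

In (ii), necessity and uniqueness are Lemmas \ref{nec} and \ref{uniq}. For an admissible pair, Proposition \ref{exist} and Lemma \ref{generic} give a convergent series with an associative multiplication and unity $e$. Replacing $\zeta$ by $\ep\zeta$ shows that associativity holds in each degree. Let $\tau_0$ range over $U$, and let $K$ range over an exhaustion of $A$ by closures of domains. By Lemma \ref{uniq}, the resulting kernels glue to holomorphic functions on $U\times A^k$.

Part (iii) follows from the same construction and Proposition \ref{eul}.

The decomposition in (iv) follows from Proposition \ref{crit} and Lemma \ref{generic}. Since $u(\tau,0)=\tau$, the map $\tau\mapsto u(\tau,\sg)$ is locally biholomorphic when $\delta$ and $U_0$ are small. Hence $u$ is open. The semisimple locus of $\cN$ is either empty or open and dense, and the last assertion follows. \hfill$\Box$

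\section{Relation to the Toda lattice manifolds}

We now prove Theorem \ref{toda}. Here $f'=z\,\p_zf$, $n=N+M$, and $D$ is a sufficiently large annulus, so that $\oint_{\p D}=-\res_\infty-\res_0$. According to \cite{DZ} (see also \cite{WZ}), the Frobenius structure on $\cN$ has charge $1$ and is given by
\[
\eta_{\al\be}=\oint_{\p D}\frac{l_\al l_\be}{l'}dp,\qquad
F_{\al\be\ga}=\oint_{\p D}\frac{l_\al l_\be l_\ga}{l'}dp,\qquad
\p_el=1,\qquad El=l-\frac{l'}N .
\]
Its flat coordinates are the coefficients in the expansions
\begin{equation}\label{hh}
\begin{aligned}
p&=\frac1N\Big(\log l-\sum_{j=1}^{N-1}h^jl^{-j/N}\Big)+O(z^{-N}),&& z\to\infty,\\
p&=\frac1M\Big(-\log l+\sum_{k=0}^{M}\hat h^kl^{-k/M}\Big)+O(z^{M+1}),&& z\to0,
\end{aligned}
\end{equation}
and $\hat h^M=v_0$. Let $\mathfrak n$ be the space of functions holomorphic near $z=0$ and $z=\infty$, and holomorphic in $\tau$, that vanish at $\infty$. It contains $l_\al/l'$ and is closed under products and under $\p_p$ and $\p_\al$.

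\begin{lem}
The function $S$ in \eqref{Stoda} satisfies {\rm(A1)}.
\end{lem}

\begin{proof}
Let $B=l_\al l_\be/l'-S_{\al\be}$, a rational function of $z$. If $P$ denotes $p$ as a function of $(\tau,l)$, the chain rule gives $B'=l'P_{\al\be}$. By \eqref{hh}, $B'$ is finite at $0$ and $\infty$, and hence so is $B$.

The constant term of $l_\al l_\be/l'$ at $\infty$ is $-\res_\infty P_\al P_\be\,dl$. By \eqref{hh}, it is $1/N$ for the pairs $(h^j,h^{N-j})$ and $0$ for all other pairs. This is also the constant term of $S_{\al\be}$. So $B\in\mathfrak n$, and $l'B$ is a Laurent polynomial with exponents between $-M$ and $N-1$. Thus $l'B=b^\ga l_\ga$ for some $b^\ga(\tau)$. Multiplying by $l_\delta\,dp/l'$ and integrating over $\p D$ gives $b^\ga=c_{\al\be}^\ga$.
\end{proof}

\begin{lem}\label{todaB}
The function $\cR=F+\int S\,d\sg$ satisfies {\rm(B1)} and {\rm(B2)} with $\cA=0$, for every curve $\Gamma\subset\C^*$.
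\end{lem}

\begin{proof}
We have $\lm=l+k$, where $k=\int k_q\,d\sg(q)$ and $k_q=z/(z-q)$. Condition (B1) is clear, and $\oint_{\p D}d\log\lm'=N+M$.

The functions $k_q$ are finite at $\infty$ and vanish at $0$. The functions $k'$ and $1/l'$ vanish at both points, and $\oint_{\p D}f\,dp=0$ for any $f$ that vanishes at both. Expand $1/\lm'=1/l'-k'/l'^2+\cdots$. If at least two arguments in (B2) are point masses, the integral is zero, as required. For one point mass, (A1) gives
\[
\oint_{\p D}\frac{l_\al l_\be}{\lm'}k_q\,dp=\oint_{\p D}S_{\al\be}\,k_q\,dp=S_{\al\be}(q).
\]
In the remaining case, integration by parts gives
\[
\oint_{\p D}\frac{l_\al l_\be l_\ga}{\lm'}\,dp=F_{\al\be\ga}+\oint_{\p D}\Big(\frac{l_\al l_\be l_\ga}{l'^2}\Big)'k\,dp .
\]
With $m_{\al\be}=l_\al l_\be/l'$ we have the identity
\[
\Big(\frac{l_\al l_\be l_\ga}{l'^2}\Big)'=\p_\ga m_{\al\be}+\frac{l_\be}{l'}(m_{\al\ga}'-l_{\al\ga})+\frac{l_\al}{l'}(m_{\be\ga}'-l_{\be\ga}).
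\]
Since $m_{\al\be}-S_{\al\be}\in\mathfrak n$, the right side equals $S_{\al\be\ga}$ modulo $\mathfrak n$. So the last integral is $\int S_{\al\be\ga}\,d\sg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toda}]
Sections 2.1 and 2.2 do not use the condition $l'\neq0$. Lemma \ref{todaB}, Proposition \ref{crit} and Lemma \ref{generic} therefore give associativity, the unity and semisimplicity. Condition (A3) holds with $\bE=E+\frac1N\p_p$. The proof of Proposition \ref{eul} applies, and needs no uniqueness statement because $f_k=0$.

Let $(a,\hat a)\in\cM_{N,M}$. Put $l=a_{>0}+\hat a_{\le0}$, $z(s)=e^{is}$ and $\zeta(s)=(a-\hat a)(e^{is})$. Then $\lm$ equals $a$ outside the circle and $\hat a$ inside. A holomorphic family of pairs through $(a,\hat a)$ determines a family of curves by the equation $(a-\hat a)(z(s))=\zeta(s)$. This identifies the tangent space of $\cM_{N,M}$ with the dense subspace of vectors whose component $\xi_X=-X(a-\hat a)/\zeta'$ is real analytic.

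Under this identification \eqref{metric} is the residue formula for the metric in \cite[Section 2.1]{WZ}. The remaining flat coordinates used there are the affine functions
\[
t^i=\oint\zeta^{-i-1}(p-\log\zeta)\,d\zeta,\qquad i\in\mathbb Z .
\]
Formula \eqref{euler} gives $\cE t^i=-i\,t^i+(1/N-1)\delta_{i0}$, in agreement with \cite{WZ}.

It remains to compare the multiplications. Let $Y$ be the vector dual to the covector $d\lm(q)$, $|q|\ne1$, and let $*$ be the multiplication of \cite{WZ}. The generating functions that define the metric and the product in that paper read
\[
Y\lm(z)=\frac{q\lm'(z)-z\lm'(q)}{z-q},\qquad
(X*Y)\lm=X\lm\,Y\lm-\lm'\Phi,
\]
where $\Phi(z)=q\,(X\lm(z)-X\lm(q))/(z-q)$. The jump of $\Phi$ across the circle is $\zeta'\xi_X\xi_Y$. By \eqref{aX},
\[
a_X=\big(a'(X\lm)_{\rm in}-\hat a'(X\lm)_{\rm out}\big)/\zeta' ,
\]
and substitution gives $a_{X*Y}=a_Xa_Y$. Hence $\pi(X*Y)=\pi X\,\pi Y$. By Cauchy's formula every tangent vector of $\cM_{N,M}$ is an integral of such vectors $Y$. So Proposition \ref{crit} gives $X*Y=X\cdot Y$ wherever $a'\hat a'\ne0$ on the circle. Such points are dense, as one sees by adding $\ep/z$ to $a$ and $\hat a$, and the equality extends by continuity.
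\end{proof}

By Lemma \ref{nec}, the pair $(S,0)$ is admissible wherever $l'\ne0$. So \eqref{Stoda} is the series given by the Main Theorem.

\begin{rem}
Let $\zeta_k$ be the Fourier coefficients of $\zeta$ on $|z|=1$. Up to quadratic terms, the potential on $\cM_{N,M}$ is
\begin{align*}
\cF={}&F+\sum_{k\ne0}\frac{v_k\zeta_{-k}}k-\frac12\sum_{k\ge1}\frac{\zeta_k\zeta_{-k}}k\\
&+\frac12\Big(\frac{t^{-1}}2-\hat h^M\Big)\oint(p-\log\zeta)^2d\zeta-\frac{t^{-1}}{2N}\sum_{j=1}^{N-1}h^jh^{N-j}.
\end{align*}
The last term is absent from the potential printed in the arXiv version of \cite{WZ}. It is needed when $N\ge2$, since the $3$-tensor computed there has $\la\p_{h^j}\cdot\p_{h^{N-j}},\p_{t^{-1}}\ra=-1/N$.
\end{rem}

\section{Conclusions and remarks}

Every Frobenius manifold has local infinite-dimensional extensions of the Toda type, and the associative potentials of the form \eqref{pot} correspond exactly to admissible pairs. The kernels can be computed by differentiating \eqref{c} at $g=0$. The first is
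\[
f_3=c^{\al\be\ga}P_\al(z_1)P_\be(z_2)P_\ga(z_3)+\cyc\frac{G'(z_1,z_2)\,G'(z_1,z_3)}{l'(z_1)},
\]
with the sum over cyclic permutations of the three points. This has the shape of the genus zero $x$--$y$ swap formula of topological recursion \cite{Ho,ABDKS}, and the exchange of $p$ and $\lm$ in Section 2.3 is an analytic counterpart of that operation. The Cauchy integral in \eqref{lambda} is, in turn, a continuous analogue of the logarithmic terms added to rational superpotentials by Ferguson and Strachan \cite{FS}.

Two questions are not settled here. We have not described the maximal domain to which $\cF$ continues for a general $\cN$. Nor have we constructed the principal hierarchy of $\cM_\zeta$, which is known for the manifolds treated in \cite{CM,MWZ2}.

\end{document}
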